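\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mF}{\mathbb{F}}
\newcommand{\umF}{\underline{\mathbb{F}}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\bb}{\bar{\beta}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\title[The homology of $C_2$-equivariant Eilenberg-MacLane spaces]{A counting argument for the homology of $C_2$-equivariant Eilenberg-MacLane spaces}
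\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computation of the $RO(C_2)$-graded homology of the Eilenberg-MacLane spaces $K(\umF_2,V)$. One family of circle products yields a basis for every $V=p+q\sigma$, and the proof needs only the underlying nonequivariant classes and a count of degrees. Petersen's theorem on these spaces asserts that the Pontryagin ring is always exterior. This assertion is false: we show that it holds exactly when $q\leq p+1$, and we compute the squares of the generators in the remaining cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The mod $2$ homology of Eilenberg-MacLane spaces governs unstable cohomology operations. Serre computed it in its dual form \cite{Serre}, and Ravenel and Wilson later showed that all of it is built from $H_*\RP^\infty$ by the two products of a Hopf ring \cite{RW77,RW80,Wilson}. For the group $C_2$, the corresponding problem concerns the spaces $K_V=K(\umF_2,V)$, where $V=p+q\sigma$ is a real representation and $\sigma$ is the sign representation.

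Hu and Kriz treated $K_\sigma$ \cite{HK}, and Yigit studied the cohomology of $K_{p+\sigma}$ \cite{Yigit}. The closest work to ours is that of Petersen \cite{Pet}, who brought Hopf rings to the problem. Her main result consists of three statements \cite[\S1.1]{Pet}.
\begin{itemize}
\item[(P1)] $H_\star K_{q\sigma}$ is exterior on the $q$-fold circle products of the generators of $H_\star K_\sigma$.
\item[(P2)] For $p,q\geq1$, $H_\star K_V$ is exterior on generators given by cycles on the $E^2$-page of the bar spectral sequence.
\item[(P3)] $H_\star K_{p+\sigma}$ is exterior on an explicit list of circle products.
\end{itemize}
Her argument models the circle product on ordinary and twisted bar constructions, follows it to the fixed points in order to apply a lemma of Behrens and Wilson \cite{BW}, and then proceeds by induction through the bar spectral sequence.

This paper keeps Petersen's idea of lifting the classical generators to circle products, and removes the rest of that apparatus. Once a set of classes restricts to a nonequivariant basis, there is no need to know what it does on fixed points. It is an equivariant basis as soon as its degrees match the Betti numbers of the fixed point space (Lemma \ref{lem:count}). The computation then reduces to an elementary count, which is immediate in the cases (P1) and (P3) and is a short induction in general. It also names generators for every $V$, which was not done in \cite{Pet}.

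We do not prove the result of \cite{Pet} exactly as it is stated, because \emph{the multiplicative assertions of (P1) and (P2) are false when $q\geq p+2$}. The first failure is in $H_\star K_{2\sigma}$, where the fundamental class has nonzero square. We prove (P3) in full, the additive and comultiplicative parts of (P1) for all $q$, all of (P2) for $q\leq p$, and its exterior conclusion for $q=p+1$. In the remaining cases we replace the exterior relations by the correct ones.

\subsection{Statement of Theorems}

Put $\rho=1+\sigma$. The generators are built from the classes
\[
b_{(i)}\in H_{2^i}K_1,\qquad e_\sigma\in H_\sigma K_\sigma,\qquad
\ba_{(i)}\in H_{2^i\rho}K_\sigma,\qquad \bb_{(i)}\in H_{2^i\rho}K_\rho\qquad(i\geq0),
\]
which come from projective spaces and are recalled in Section \ref{sec:prelim}. It is convenient to set $\ba_{(-1)}=e_\sigma$.

\begin{definition}\label{def:g}
For $V=p+q\sigma$ and a sequence $I=(i_1\geq\cdots\geq i_{p+q}\geq0)$, define $g_V(I)\in H_\star K_V$ recursively by
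\[
g_V(I)=\begin{cases}
b_{(i_1)}\circ\cdots\circ b_{(i_p)}&\text{if }q=0,\\
\bb_{(i_1)}\circ g_{V-\rho}(i_3,i_4,\dots)&\text{if }p,q\geq1\text{ and }i_1=i_2,\\
\ba_{(i_1-1)}\circ g_{V-\sigma}(i_2,i_3,\dots)&\text{otherwise.}
\end{cases}
\]
The empty circle product is the unit $[1]\in H_0K_0$.
\end{definition}

In the following statements $V\neq0$.

\begin{thm*}[Theorem \ref{thm:basis}]
The $*$-products of finite sets of distinct classes $g_V(I)$ form a basis of $H_\star K_V$ over $H_\star$. The coproduct is determined by the Hopf ring structure and the coproducts of the projective spaces.
\end{thm*}

\begin{thm*}[Theorems \ref{thm:ext} and \ref{thm:notext}]
If $q\leq p+1$, then $H_\star K_V=E[g_V(I)]$. If $q\geq p+2$, then $H_\star K_V$ is not an exterior algebra on any set of generators.
\end{thm*}

To describe the squares we use the classes $a,u,\theta\in H_\star$ of \eqref{eq:point}. Put
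\begin{equation}\label{eq:sn}
s_n=\sum_{i+j=n-2}\frac{\theta}{a^iu^j}\,e_\sigma^{\circ i}\circ\ba_{(0)}^{\circ(j+2)}
+\sum_{i+j=n-3}\frac{\theta}{a^iu^j}\,e_\sigma^{\circ(i+2)}\circ\ba_{(0)}^{\circ j}\circ\ba_{(1)},
\end{equation}
where $i,j\geq0$, so that $s_0=s_1=0$. If $w$ is a circle product of classes $b_{(i)}$, $\ba_{(i)}$, $\bb_{(i)}$ with $i\geq0$, let $w^+$ be the product obtained by raising every subscript by one.

\begin{thm*}[Theorem \ref{thm:squares}]
If $g_V(I)=e_\sigma^{\circ n}\circ w$ with $w$ as above, then
\[
g_V(I)*g_V(I)=s_n\circ w^+.
\]
\end{thm*}

For example, in $H_\star K_{2\sigma}$ we have
\[
(e_\sigma\circ e_\sigma)*(e_\sigma\circ e_\sigma)=\theta\,\ba_{(0)}\circ\ba_{(0)}\neq0.
\]

\subsection{Paper structure}

Sections \ref{sec:classical} and \ref{sec:prelim} state the results we quote and prove the counting criterion. Section \ref{sec:basis} proves the basis theorem, and Section \ref{sec:mult} determines the squares. Section \ref{sec:bar} deduces the collapse of the bar spectral sequence, for comparison with (P2); no spectral sequence is used before that point. Section \ref{sec:questions} lists two questions.

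\subsection{Notational conventions}\hfil

\noindent We write $H=H\umF_2$. Homology is unreduced, $H_\star$ is graded on $RO(C_2)$, and $H_*$ is ordinary mod $2$ homology.

\noindent The underlying space of a $C_2$-space $X$ is $X^e$.

\noindent A class $y$ of degree $|y|=m+n\sigma$ has \emph{fixed degree} $m$ and \emph{dimension} $m+n$.

\noindent $E[x_j]$ is the algebra $H_\star[x_j]/(x_j^2)$.

\noindent Section references to \cite{Pet} follow the arXiv text.

\section{Classical Ravenel-Wilson generators}\label{sec:classical}

In this section $K_n=K(\mF_2,n)$ is nonequivariant. Addition and cup product of cohomology classes are represented by maps
\[
*\colon K_n\times K_n\to K_n,\qquad \circ\colon K_m\times K_n\to K_{m+n},
\]
and these induce commutative products in homology. Let $b_n\in H_nK_1$ be dual to $t^n\in H^*\RP^\infty=\mF_2[t]$, and put $b_{(i)}=b_{2^i}$.

\begin{theorem}[Ravenel-Wilson {\cite[\S8]{Wilson}}]\label{thm:RW}
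For $n\geq1$, $H_*K_n$ is the exterior algebra over $\mF_2$ on the classes
\[
b_I=b_{(i_1)}\circ\cdots\circ b_{(i_n)},\qquad i_1\geq\cdots\geq i_n\geq0.
\]
\end{theorem}

Let $\beta_n\in H_{2n}K_2$ be the image of the generator of $H_{2n}\CP^\infty$. The complexification map $\RP^\infty\to\CP^\infty$ sends $b_{2n}$ to that generator. Its composite to $K_2$ classifies $t^2$, and so is the diagonal followed by $\circ$. Hence
\begin{equation}\label{eq:beta}
\beta_n=\sum_{i+j=2n}b_i\circ b_j=b_n\circ b_n.
\end{equation}

\section{Equivariant preliminaries}\label{sec:prelim}

The coefficient ring is commutative, and is given by \cite{HK}, \cite[\S2]{BW}
\begin{equation}\label{eq:point}
H_\star=\mF_2[a,u]\oplus\mF_2\Big\{\frac{\theta}{a^iu^j}:i,j\geq0\Big\},
\qquad |a|=-\sigma,\quad|u|=1-\sigma,\quad|\theta|=2\sigma-2.
\end{equation}
The second summand is an ideal of $a$-power torsion, and $\theta$ is the only nonzero element killed by both $a$ and $u$. Restriction $\res\colon H_\star X\to H_*X^e$ is natural, preserves external products, and sends $a$ to $0$ and $u$ to $1$. Inverting $a$ gives \cite[\S2]{BW}
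\begin{equation}\label{eq:loc}
a^{-1}H_\star X\cong H_*(X^{C_2})\otimes\mF_2[a^{\pm1},u].
\end{equation}

The space $K_V$ represents $H^V(-)$. Addition and cup product therefore give commutative products $*$ and $\circ$ on $H_\star K_V$, which restrict to those of Section \ref{sec:classical} on $K_V^e=K(\mF_2,p+q)$. If the diagonal sends $z$ to $\psi(z)=\sum z'\otimes z''$, then the distributive law reads
\begin{equation}\label{eq:dist}
(x*y)\circ z=\sum(x\circ z')*(y\circ z'').
\end{equation}

\subsection{Projective spaces}

We use $K_1=\RP^\infty$ with the trivial action, $\CP^\infty$ with the conjugation action, and $K_\sigma$. Their cohomology rings are \cite{HK}
\[
H^\star[t],\qquad H^\star[c],\qquad H^\star[\alpha,\beta]/(\alpha^2=a\alpha+u\beta),
\]
where $|t|=1$, $|\alpha|=\sigma$ and $|c|=|\beta|=\rho$. In each case the homology is free on the basis dual to the monomials.

Let $b_n$ be dual to $t^n$. Let $\bb_n\in H_{n\rho}K_\rho$ be the image of the dual of $c^n$ under the map classifying $c$. Let $\ba_n$ and $\epsilon_n$ be dual to $\beta^n$ and $\alpha\beta^n$, and put $e_\sigma=\epsilon_0$. A subscript $(i)$ stands for $2^i$. Dualizing the cup products gives
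\begin{equation}\label{eq:coprod}
\begin{gathered}
\psi(b_n)=\sum_{i+j=n}b_i\otimes b_j,\qquad
\psi(\bb_n)=\sum_{i+j=n}\bb_i\otimes\bb_j,\\
\psi(\ba_n)=\sum_{i+j=n}\ba_i\otimes\ba_j+u\sum_{i+j=n-1}\epsilon_i\otimes\epsilon_j,\\
\psi(e_\sigma)=e_\sigma\otimes1+1\otimes e_\sigma+a\,e_\sigma\otimes e_\sigma.
\end{gathered}
\end{equation}
Since $\res\alpha=t$ and $\res\beta=t^2$, we have, using \eqref{eq:beta},
\begin{equation}\label{eq:res}
\res b_{(i)}=b_{(i)},\qquad\res\ba_{(i-1)}=b_{(i)},\qquad\res\bb_{(i)}=b_{(i)}\circ b_{(i)}\qquad(i\geq0).
\end{equation}
By \eqref{eq:point}, $\epsilon_n$ is the only nonzero class in its degree. Thus $e_\sigma$ is the image of the fundamental class of $S^\sigma$. Moreover $\epsilon_n=e_\sigma*\ba_n$, because $b_1*b_{2n}=b_{2n+1}$, so \eqref{eq:coprod} agrees with the formulas in \cite{Pet}.

\subsection{The fixed point spaces}

\begin{proposition}[Caruso {\cite[Corollary 10]{Caruso}}]\label{prop:fixed}
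There is an equivalence
\[
(K_{p+q\sigma})^{C_2}\simeq K(\mF_2,p)\times K(\mF_2,p+1)\times\cdots\times K(\mF_2,p+q).
\]
\end{proposition}

By Theorem \ref{thm:RW}, the Poincar\'e series of this space is
\begin{equation}\label{eq:series}
\prod_{r=p}^{p+q}\ \prod_{j_1\geq\cdots\geq j_r\geq0}\big(1+z^{2^{j_1}+\cdots+2^{j_r}}\big).
\end{equation}
For $r=0$ the empty sequence contributes the factor $2$, as it should. All coefficients are finite. This series is the only information about fixed points that we use.

\subsection{A counting criterion}

The next lemma is a variant of \cite[Lemma 2.8]{BW}. There the second hypothesis is that the classes map to a basis of the homology of the fixed points. The familiar localization argument of Smith theory lets us replace this by a numerical condition.

\begin{lemma}\label{lem:count}
Let $X$ be a $C_2$-CW complex and $\{y_j\}$ a family of homogeneous classes in $H_\star X$. Suppose that
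\begin{enumerate}
\item the classes $\res y_j$ form a basis of $H_*X^e$, and
\item for every integer $m$, the number of $y_j$ of fixed degree $m$ is finite and equals $\dim H_m(X^{C_2})$.
\end{enumerate}
Then the $H$-module map $f\colon M=\bigvee_j\Sigma^{|y_j|}H\to H\wedge X_+$ given by the $y_j$ is an equivalence. In particular, $\{y_j\}$ is a basis of $H_\star X$.
\end{lemma}

\begin{proof}
By (1), the cofiber $C$ of $f$ is nonequivariantly contractible. The cofiber sequence $C_{2+}\to S^0\xrightarrow{a}S^\sigma$ then shows that $a$ acts bijectively on $\pi_\star C$. The kernel of $f_\star$ is a quotient of $\pi_{\star+1}C$, so its elements are infinitely divisible by $a$ in $\pi_\star M$. No nonzero element of $\bigoplus_j\mF_2[a,u]$ is infinitely divisible by $a$, so by \eqref{eq:point} this kernel is $a$-power torsion. Hence
\[
a^{-1}f_\star\colon\bigoplus_j\mF_2[a^{\pm1},u]\,y_j\longrightarrow H_*(X^{C_2})\otimes\mF_2[a^{\pm1},u]
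\]
is injective. In degree $m+n\sigma$, both sides have dimension $\sum_{k\leq m}\dim H_k(X^{C_2})$ by (2), and this is finite. So $a^{-1}f_\star$ is bijective, and $\pi_\star C=a^{-1}\pi_\star C=0$.
\end{proof}

\section{Circle product generators for \texorpdfstring{$H_\star K_V$}{the homology}}\label{sec:basis}

Fixed degree is additive under both products. The class $e_\sigma$ has fixed degree $0$, and $b_{(i)}$, $\ba_{(i)}$, $\bb_{(i)}$ have fixed degree $2^i$ for $i\geq0$.

\begin{lemma}\label{lem:degrees}
Counted with multiplicity, the fixed degrees of the classes $g_{p+q\sigma}(I)$ are the numbers $2^{j_1}+\cdots+2^{j_r}$, where $p\leq r\leq p+q$ and $j_1\geq\cdots\geq j_r\geq0$.
\end{lemma}

In the two cases where \cite{Pet} names generators for a whole family of spaces, the lemma can be read off from the subscripts.

\begin{example}\label{ex:cases}
For $V=q\sigma$ the classes $g_V(I)$ are
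\[
\ba_{(j_1)}\circ\cdots\circ\ba_{(j_r)}\circ e_\sigma^{\circ(q-r)},\qquad 0\leq r\leq q.
\]
For $V=p+\sigma$ with $p\geq1$ they are
\[
\ba_{(j_1)}\circ b_{(j_2)}\circ\cdots\circ b_{(j_{p+1})}
\qquad\text{and}\qquad
\bb_{(j_1)}\circ b_{(j_2)}\circ\cdots\circ b_{(j_p)}.
\]
In each case $j_1\geq j_2\geq\cdots\geq0$ is arbitrary.

The first list is that of (P1). The second becomes that of (P3) on writing $b_{(0)}=e_1$ and $b_{(i+1)}=\alpha_{(i)}$, and collecting pairs $b_{(i)}\circ b_{(i)}=\beta_{(i)}$ by \eqref{eq:beta}. Here we read the indexing in \cite{Pet} as her examples require: $e_1$ counts once toward $p$, and the bound $t\geq y_r$ means $t\geq r$.
\end{example}

\begin{proof}[Proof of Lemma \ref{lem:degrees}]
For $k\geq0$, let $G^k_{p,q}$ be the sum, over all $I$ with entries at most $k$, of $z$ raised to the fixed degree of $g_{p+q\sigma}(I)$. Let
\[
P^k_r=\sum_{k>j_1\geq\cdots\geq j_r\geq0}z^{2^{j_1}+\cdots+2^{j_r}}.
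\]
Then $P^k_0=1$, and for $r\geq1$ we have $P^0_r=0$ and
\begin{equation}\label{eq:pascal}
P^{k+1}_r=P^k_r+z^{2^k}P^{k+1}_{r-1}.
\end{equation}
The lemma follows by letting $k\to\infty$ in the identity
\begin{equation}\label{eq:G}
G^k_{p,q}=P^{k+1}_p+\sum_{r=p+1}^{p+q}P^k_r,
\end{equation}
which we prove by induction on $p+q+k$.

For $q=0$ the identity is the definition, and for $p=0$ it follows from the first list in Example \ref{ex:cases}. For $k=0$ both sides are $z^p$. Suppose then that $p,q,k\geq1$, and put $v=z^{2^{k-1}}$. Sorting the sequences $I$ according to whether $k$ occurs at least twice, exactly once, or not at all gives
\[
G^k_{p,q}=v^2G^k_{p-1,q-1}+vG^{k-1}_{p,q-1}+G^{k-1}_{p,q}.
\]
By induction, the right side is
\[
\Big(v^2P^{k+1}_{p-1}+P^k_p\Big)
+v\Big(P^k_p+\sum_{r=p+1}^{p+q-1}\big(vP^k_{r-1}+P^{k-1}_r\big)\Big)
+\sum_{r=p+1}^{p+q}P^{k-1}_r.
\]
By \eqref{eq:pascal}, the first bracket is $P^{k+1}_p$ and the second is $\sum_{r=p+1}^{p+q}P^k_{r-1}$. One more application of \eqref{eq:pascal} gives \eqref{eq:G}.
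\end{proof}

\begin{theorem}\label{thm:basis}
For $V\neq0$, the $*$-products of finite sets of distinct classes $g_V(I)$ form a basis of $H_\star K_V$ over $H_\star$. The coproduct is determined by the Hopf ring structure and the coproducts of the projective spaces.
\end{theorem}

\begin{proof}
By \eqref{eq:res}, $\res g_V(I)=b_I$. So these products restrict to a basis of $H_*K_V^e$, by Theorem \ref{thm:RW}. By Lemma \ref{lem:degrees}, the series that counts them by fixed degree is \eqref{eq:series}. Lemma \ref{lem:count} shows that they form a basis and that $H\wedge K_{V+}$ is a wedge of suspensions of $H$.

In particular the K\"unneth map is an isomorphism for these spaces. Both products are induced by maps of spaces, so both are maps of coalgebras, and the coproduct of each basis element is computed from \eqref{eq:coprod}.
\end{proof}

\section{Multiplicative structure}\label{sec:mult}

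It remains to square the generators. Write $F(x)=x*x$.

\subsection{The exterior range}

We follow the standard Hopf ring argument relating Frobenius and Verschiebung \cite{RW80,Wilson}, keeping track of coefficients. When $x=y$ in \eqref{eq:dist}, the off-diagonal terms of $\psi(z)$ cancel in pairs. Take $z$ to be $b_{(i+1)}$, $\ba_{(i+1)}$ or $\bb_{(i+1)}$ with $i\geq0$. By \eqref{eq:coprod} there is exactly one diagonal term, and its coefficient is $1$. Iterating, we get
\begin{equation}\label{eq:FV}
F(x\circ w)=F(x)\circ w^+
\end{equation}
for every circle product $w$ of classes $b_{(i)}$, $\ba_{(i)}$, $\bb_{(i)}$ with $i\geq0$. Taking instead $z=e_\sigma$ and $z=\ba_{(0)}$ gives
\begin{equation}\label{eq:Fe}
a\,F(x\circ e_\sigma)=F(x)\circ e_\sigma,\qquad u\,F(x\circ e_\sigma)=F(x)\circ\ba_{(0)}.
\end{equation}

\begin{theorem}\label{thm:ext}
If $V\neq0$ and $q\leq p+1$, then $H_\star K_V=E[g_V(I)]$.
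\end{theorem}

\begin{proof}
We have $F([1])=[0]$, and circle multiplication by $[0]$ annihilates the augmentation ideal. So \eqref{eq:FV} with $x=[1]$ shows that $F(w)=0$ for every nonempty $w$. Likewise \eqref{eq:Fe} shows that $a$ and $u$ kill $F(e_\sigma)$. Hence $F(e_\sigma)$ is $\theta$ times a sum of basis elements of $H_\star K_\sigma$ of degree $2$. There are none, so $F(e_\sigma)=0$, and $F(e_\sigma\circ w)=0$ by \eqref{eq:FV}.

It is now enough to show that $g_V(I)$ has at most one factor $e_\sigma$. Definition \ref{def:g} produces such a factor only when all remaining entries are zero and no trivial summands remain in $V$, since otherwise it would produce $\bb_{(0)}$. By that stage $p$ factors $\bb_{(i)}$ have been produced, each using one copy of $\sigma$. So at most $q-p\leq1$ copies of $\sigma$ remain.
\end{proof}

Together with Example \ref{ex:cases}, this proves (P3).

\subsection{A nonzero square}

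Let $e_V\in H_VK_V$ be the image of the reduced fundamental class $[S^V]$ under the map classifying the generator $x\in\tilde H^V(S^V)$. For example, $e_{q\sigma}=e_\sigma^{\circ q}$.

Since $H$ is a commutative ring $C_2$-spectrum \cite{Ullman}, there is a natural norm map
\[
N\colon H^d(X^e)\to H^{d\rho}(X).
\]
With $\gamma$ the generator of $C_2$, it satisfies
\begin{equation}\label{eq:norm}
N(y_1+y_2)=N(y_1)+N(y_2)+\tr(y_1\cdot\gamma y_2);
\end{equation}
see \cite{HHR,AB}. This formula comes from the splitting
\[
N(Y\vee Y)\simeq NY\vee NY\vee(C_{2+}\wedge Y\wedge Y)
\]
for $Y=\Sigma^dH\mF_2$.

\begin{theorem}\label{thm:notext}
If $q\geq p+2$, then $e_V*e_V\neq0$, and $H_\star K_V$ is not an exterior algebra on any set of generators.
\end{theorem}

\begin{proof}
Let $\iota\in H^VK_V$ be the universal class, and put $\nu=N(\res\iota)\in H^{(p+q)\rho}K_V$. The class $e_V*e_V$ is the image of $[S^V]\times[S^V]$ under the map $\mu\colon S^V\times S^V\to K_V$ classifying $x_1+x_2$, where $x_1$ and $x_2$ are the pullbacks of $x$ from the two factors. Restricted classes are fixed by $\gamma$, so \eqref{eq:norm} and Frobenius reciprocity give
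\[
\mu^*\nu=N(\res x_1)+N(\res x_2)+\tr(1)\,x_1x_2.
\]
The first two terms are each pulled back from one factor, so they vanish on $[S^V]\times[S^V]$. Therefore
\[
\langle\nu,e_V*e_V\rangle=\tr(1)\in H_{2V-(p+q)\rho}=H_{(q-p)(\sigma-1)}.
\]
By the cofiber sequence $C_{2+}\to S^0\to S^\sigma$, the image of the transfer is the kernel of $a$. In this degree that kernel contains the nonzero class $\theta/u^{q-p-2}$. Hence $\tr(1)\neq0$, and $e_V*e_V\neq0$.

In an exterior algebra over $H_\star$, every square lies in $H_\star\cdot1$. But $e_V*e_V$ is a nonzero element of the augmentation ideal, so it does not lie in $H_\star\cdot1$.
\end{proof}

\begin{remark}
The proof of the exterior relations in (P1) moves a square onto the last circle factor \cite[\S5.3]{Pet}. When every factor is $e_\sigma$, equation \eqref{eq:Fe} allows this only after multiplying by $a$ or $u$, and both of these annihilate $\theta$. By reduction modulo $2$, Theorem \ref{thm:notext} also shows that $e_{2\sigma}$ has nonzero square in $H_\star K(\underline{\mathbb Z},2\sigma)$, contrary to the ring structure stated in \cite[\S1.1]{Pet}.
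\end{remark}

\subsection{The remaining squares}

One coefficient will be determined by stabilizing. The maps $\Sigma^\infty K_V\to\Sigma^VH$ induce $H_\star$-linear maps $\tilde H_\star K_V\to H_{\star-V}H$. These carry $\circ$ to the product and annihilate $*$-products of reduced classes. They send $e_\sigma$ to $1$ and $\ba_{(i)}$ to the class $\tau_i$ of Hu and Kriz. By \cite{HK}, $H_\star H$ is free over $H_\star$ on the monomials in the $\xi_i$ and $\tau_i$ that are square-free in the $\tau_i$, and
\begin{equation}\label{eq:tau}
\tau_0^2=(u+a\tau_0)\xi_1+a\tau_1.
\end{equation}

\begin{theorem}\label{thm:squares}
Let $V\neq0$, and write $g_V(I)=e_\sigma^{\circ n}\circ w$, where $w$ has no factor $e_\sigma$. Then $F(g_V(I))=s_n\circ w^+$, with $s_n$ as in \eqref{eq:sn}.
\end{theorem}

\begin{proof}
The cases $n\leq1$ were settled in the proof of Theorem \ref{thm:ext}. By \eqref{eq:FV}, it suffices to show by induction on $n\geq2$ that $F(e_\sigma^{\circ n})=s_n$.

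Formula \eqref{eq:sn} satisfies $as_n=s_{n-1}\circ e_\sigma$ and $us_n=s_{n-1}\circ\ba_{(0)}$. By \eqref{eq:Fe} and induction, $F(e_\sigma^{\circ n})-s_n$ is therefore killed by $a$ and $u$. By Theorem \ref{thm:basis}, it equals $\theta y$, where $y$ is a sum of basis elements of $H_\star K_{n\sigma}$ of degree $2+(2n-2)\sigma$.

Every generator other than $e_\sigma^{\circ n}$ has dimension greater than $n$, so a basis element of dimension $2n$ is a single generator. The generators of fixed degree $2$ are
\[
e_\sigma^{\circ(n-2)}\circ\ba_{(0)}^{\circ2}\quad\text{of degree }2+n\sigma,
\qquad
e_\sigma^{\circ(n-1)}\circ\ba_{(1)}\quad\text{of degree }2+(n+1)\sigma.
\]
So $y=0$ if $n\geq4$.

If $n=2$, then $F(e_\sigma^{\circ2})$ is either $0$ or $s_2=\theta\,\ba_{(0)}^{\circ2}$. Theorem \ref{thm:notext} excludes the first possibility.

If $n=3$, then $F(e_\sigma^{\circ3})=s_3+\lambda\theta\,e_\sigma^{\circ2}\circ\ba_{(1)}$ for some $\lambda\in\mF_2$. The left side stabilizes to zero. By \eqref{eq:tau}, $s_3$ stabilizes to
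\[
\frac{\theta}{a}\tau_0^2+\frac{\theta}{u}\tau_0^3+\theta\tau_1
=\theta(\tau_0\xi_1+\tau_1)+\theta\tau_0\xi_1+\theta\tau_1=0.
\]
Hence $\lambda\theta\tau_1=0$, and $\lambda=0$.
\end{proof}

When $p=0$, every circle product occurring in $s_n\circ w^+$ is again a generator. Theorems \ref{thm:basis} and \ref{thm:squares} thus give the corrected form of (P1).

\begin{cor}
For $q\geq1$, $H_\star K_{q\sigma}$ is the commutative $H_\star$-algebra generated by the $q$-fold circle products $e_\sigma^{\circ n}\circ w$ of $e_\sigma$ and the $\ba_{(i)}$, subject only to the relations
\[
(e_\sigma^{\circ n}\circ w)*(e_\sigma^{\circ n}\circ w)=s_n\circ w^+.
\]
\end{cor}

\section{Comparison with the bar spectral sequence}\label{sec:bar}

For $p\geq1$ we have $K_V\simeq BK_{V-1}$. Since $H\wedge K_{V-1\,+}$ is a free $H$-module, the bar filtration gives a spectral sequence of algebras
\[
E^2=\Tor^{H_\star K_{V-1}}(H_\star,H_\star)\Longrightarrow H_\star K_V.
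\]
If $1\leq q\leq p$, then $H_\star K_{V-1}$ is exterior by Theorem \ref{thm:ext}. So $E^2$ is a tensor product of divided power algebras. It is exterior on the classes $[g|\cdots|g]$ with $2^k$ entries, where $k\geq0$ and $g=g_{V-1}(I')$. Such a class has total degree $2^k(1+|g|)$.

\begin{theorem}\label{thm:bar}
If $1\leq q\leq p$, then the bar spectral sequence collapses at $E^2$, and $H_\star K_V$ is exterior on reduced classes representing these cycles.
\end{theorem}

\begin{proof}
Given $k$ and $I'$, form $I$ by adding $k$ to every entry of $I'$ and appending a last entry $k$. This is a bijection onto the sequences of length $p+q$. We claim that
\[
|g_V(I)|=2^k\big(1+|g_{V-1}(I')|\big)\qquad\text{whenever }p\geq1\text{ and }0\leq q\leq p.
\]
This is clear for $q=0$. For $p=q=1$, the pair $(g_V(I),g_{V-1}(I'))$ is either $(\bb_{(k)},e_\sigma)$ or $(\ba_{(j+k)}\circ b_{(k)},\ba_{(j)})$ with $j\geq0$, and the claim holds. Otherwise $p\geq2$, and the same case of Definition \ref{def:g} applies to both classes. Neither first factor is $e_\sigma$, so the degree of one is $2^k$ times the degree of the other. The claim follows by induction on $q$.

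Thus $E^2$ and $H_\star K_V$ are free modules on generators of the same degrees. By \eqref{eq:point}, a basis element contributes to degree $m+n\sigma$ only if its fixed degree is at most $m$ or its dimension is at most $m+n$. So both modules are finite in each degree, and there can be no differentials.

It follows that the square-free products of the representatives form a basis. The representatives square to zero because, by Theorem \ref{thm:ext}, every element of the augmentation ideal does.
\end{proof}

\begin{example}
For $q=p+1$ the algebra $H_\star K_V$ is still exterior, but $H_\star K_{V-1}$ is not, and the divided power description of $E^2$ is no longer available. For $V=1+2\sigma$ we have
\[
d^1[e_{2\sigma}|e_{2\sigma}]=\theta\,[\ba_{(0)}\circ\ba_{(0)}]\neq0.
\]
This produces a shift in the degrees of generators, of the kind found by Kronholm \cite{Kronholm}. By Theorem \ref{thm:basis}, the only basis element of $H_\star K_{1+2\sigma}$ of dimension $5$ is $\bb_{(1)}\circ e_\sigma$, which has degree $2+3\sigma$. The degrees in a basis are invariants of the module, since $H_\star/(a,u)=\mF_2$. So the class $e_1\circ\ba_{(0)}\circ\ba_{(0)}$ of degree $3+2\sigma$, which is listed as a generator in \cite[\S6.4]{Pet}, belongs to no basis.
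\end{example}

\section{Related questions}\label{sec:questions}

\subsection{Relations among circle products}
When $p\geq1$ and $q\geq p+3$, some of the circle products in Theorem \ref{thm:squares} are not of the form $g_V(I)$. Is there a closed formula expanding an arbitrary circle product in the basis of Theorem \ref{thm:basis}? Such a formula would bear on Petersen's question about a global presentation of the Hopf ring \cite[\S7.2]{Pet}.

\subsection{Other coefficients}
Lemma \ref{lem:count} requires no multiplicative information about the fixed points. Does the same method give explicit bases for the spaces $K(\underline{\mathbb Z},V)$?

\end{document}
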